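\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,microtype}
\usepackage{enumerate}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Freg}{\mathsf{F}_{\mathsf{reg}}}
\newcommand{\Vreg}{\mathsf{V}_{\mathsf{reg}}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\Suff}{\mathrm{Suff}}
\newcommand{\rev}{^{\mathsf{R}}}
\newcommand{\pop}{{\downarrow}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{One loop per state: a short proof for regular languages on sliding windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ganardi, Hucke, K\"onig, Lohrey and Mamouras characterized the regular languages
that have logspace sliding window algorithms in three ways: by well-behaved automata,
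by reductions to languages of polynomial growth, and as the Boolean combinations of
regular left ideals and regular length languages. We give a short, self-contained
proof of this theorem. Its main step is an identity that writes the language of a
well-behaved automaton as a union with one term for each final state. The identity
is verified by repeating a single loop, and it replaces the decompositions of runs
used in earlier proofs. We also derive the characterization of the constant space
class and the space trichotomy.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Streaming algorithms and sliding windows}

A streaming algorithm sees each input symbol once and tries to remember as little as
possible. In the sliding window model its answers concern only a recent part of the
input, called the window. The window either has a fixed size, as in the work of Datar
et al.~\cite{DGIM02}, or grows and shrinks under the control of an adversary, see
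e.g.~\cite{AM04}. In both cases the difficulty is that the algorithm is not shown the
symbol that leaves the window.

\subsection{Querying regular languages}

Suppose that the algorithm has to report whether the window belongs to a fixed regular
language. Ganardi, Hucke and Lohrey~\cite{GHL16} proved that the optimal space is then
constant, logarithmic or linear in the window size. Ganardi, Hucke, K\"onig, Lohrey and
Mamouras~\cite{GHKLM18} described these classes in terms of languages and automata.
Their main characterization, Theorem~\ref{thm:main} below, states that five conditions
on a regular language $L$ are equivalent. Two of them say that logarithmic space
suffices in the two window models. The others say that the reversal of $L$ has a
so-called well-behaved automaton, that $L$ reduces to a regular language of polynomial
growth, and that $L$ is a Boolean combination of regular left ideals and regular length
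languages.

In this paper we give a new proof of the full equivalence. The laborious part of the
known proofs is the construction of the Boolean combination. We obtain it from the
identity
\[
	L = \bigcup_{q \text{ final}} \big( (\Sigma^{p_q})^* L_q \cap \Suff(L_q) \big).
\]
Here a well-behaved automaton for $L$ reads words from right to left, $L_q$ is the set of
words that take it to $q$, $\Suff(L_q)$ is the set of their suffixes, and $p_q$ is the
length of a shortest loop at $q$. Once the Boolean combination is available, an algorithm
is needed only for left ideals, where one counter per state is enough. One family of
words then proves both converse implications.

The proof takes four short lemmas and uses only textbook facts about finite automata.
In Section~\ref{sec:constant} we add the characterization of the constant space class
and recover the trichotomy. We do not revisit the results of \cite{GHKLM18} on the
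dependence of the space bound on the automaton size or on decision problems.

\subsection{Related work}

The proof in \cite{GHKLM18} first relates space to the growth of a derived language and
bounds this growth by counting path summaries, which record how a run passes through
the strongly connected components. It then decomposes languages of polynomial growth
into linear cycle automata, equalizes their cycle lengths, and pulls the resulting
Boolean combinations back along a transduction. The equivalence of the two window
models is quoted from \cite{GHL16}.

The simplest earlier proof we know is in the journal article of Ganardi, Hucke, Lohrey,
Mamouras and Starikovskaya~\cite{GHLMS25}; see also the thesis~\cite{Gan19}. The
article passes directly from a well-behaved automaton to a Boolean combination. To do
so, it makes the periods of the components uniform, applies a lemma of Alon et
al.~\cite{AKNS01} on periodic graphs, splits the language according to the components
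and connecting transitions of a run, and tracks lengths modulo the period along each
such path. Its algorithm is again based on path summaries. Our proof needs none of
these steps. It leaves the automaton unchanged and has one term per final state, where
the earlier constructions have one per path and hence possibly exponentially many.

The identity has two precursors. In \cite[Section~5.1]{GHKLM18} the language of a linear
cycle automaton with equal cycle lengths is written as the intersection of an ideal, a
prefix closure and a length language. Our observation is that a formula of this shape
holds in every well-behaved automaton, provided that the length constraint is placed on
the added factor and not on the whole word. Jahn, Kufleitner and Lauser~\cite{JKL12}
treated Boolean combinations of one-sided ideals without length languages, using
automata in which acceptance is constant on each component.

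The other ingredients are adapted from earlier work. Counters for shortest suffixes,
as in Lemma~\ref{lem:algorithm}, have been used for sliding windows before, e.g.\ in
\cite{GHL18}. The map in Lemma~\ref{lem:reduction} is a one-bit version of the map
$\psi_L$ of \cite{GHKLM18}, and Lemma~\ref{lem:lower} uses the two-loop construction
from the linear lower bounds of \cite{GHKLM18,GHLMS25}. In Section~\ref{sec:constant},
the decomposition and the lower bound for variable-size windows follow \cite{GHKLM18}.
The product automaton used there is the usual argument behind the bound on distances
between states that \cite{GHKLM18} takes from \cite{GJ09}.

\section{Preliminaries}

Alphabets are finite and nonempty, and logarithms have base two. We write $x\rev$ and
$L\rev$ for the reversal of a word and of a language. The set of all suffixes of words
in $L$ is $\Suff(L)$; the empty word $\varepsilon$ and $x$ itself count as suffixes of $x$.

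A language $L \subseteq \Sigma^*$ is a \emph{left ideal} if $\Sigma^* L \subseteq L$,
and a \emph{length language} if membership in $L$ depends only on the length of a word.
It has \emph{polynomial growth} if the number of its words of length at most $n$ is
bounded by a polynomial in $n$. Boolean combinations are always finite.

\subsection{Automata}

Deterministic finite automata (DFAs) have total transition functions. Two states lie in
the same \emph{strongly connected component} (SCC) if each is reachable from the other.

Let $\B = (Q,\Sigma,q_0,\delta,F)$ be a DFA for $L\rev$. We think of $\B$ as reading
words from right to left and write $x \cdot q = \delta(q,x\rev)$. Thus
\[
	xy \cdot q = x \cdot (y \cdot q)
	\qquad \text{and} \qquad
	L = \{ x \in \Sigma^* : x \cdot q_0 \in F \}.
\]
A \emph{loop} at $q$ is a nonempty word $c$ with $c \cdot q = q$.

\subsection{Reductions}

A \emph{Mealy machine} is a DFA without final states in which every transition also
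carries an output symbol from an alphabet $\Gamma$. Run it on a word from right to
left, and replace each input symbol by the output of the transition that reads it. The
resulting map $\tau \colon \Sigma^* \to \Gamma^*$ is called a
\emph{$\leftarrow$-transduction}. It preserves lengths, and $\tau(y)$ is a suffix of
$\tau(xy)$. We say that $L$ is \emph{$\leftarrow$-reducible} to $K \subseteq \Gamma^*$
if $L = \tau^{-1}(K)$ for some $\leftarrow$-transduction $\tau$.

\section{Sliding window streaming models}

We use the models of \cite{GHKLM18}. A \emph{streaming algorithm} is a deterministic
automaton, possibly infinite, whose states are encoded by distinct bit strings. Note
that fewer than $2^{s+1}$ states can be encoded with at most $s$ bits.

\subsection{Fixed-size sliding windows}

Fix a padding symbol $\Box \in \Sigma$, and let $\last_n(w)$ be the suffix of
$\Box^n w$ of length $n$. An \emph{algorithm for $L$ and window size $n$} is a streaming
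algorithm that accepts $\{ w \in \Sigma^* : \last_n(w) \in L \}$. Let $F_L(n)$ be the
least $s$ such that some algorithm for $L$ and window size $n$ encodes all its states
with at most $s$ bits. Storing the window shows that $F_L(n) \in \Oh(n)$.

\subsection{Variable-size sliding windows}

Here the stream is a word over $\Sigma \cup \{\pop\}$, and the window is initially empty.
A symbol from $\Sigma$ is appended to the window, whereas $\pop$ deletes the first
symbol of the window if there is one. A \emph{variable-size algorithm} $\A$ for $L$ is
a streaming algorithm that accepts exactly the streams that leave a window in $L$. Its
space complexity $v_\A(n)$ is the largest number of bits it uses on a stream during
which the window length never exceeds $n$. This function is monotonic.

For $n \ge 1$ we get an algorithm for window size $n$ by feeding $\Box^n$ to $\A$ and
then passing on each input symbol $a$ as $\pop a$. Since $F_L(0) = 0$, we have for all $n$
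\begin{equation} \label{eq:FV}
	F_L(n) \le v_\A(n).
\end{equation}

\subsection{Space complexity classes}

Let $\mathcal{C}$ be a class of functions such as $\Oh(\log n)$ or $o(n)$. We write
$L \in \F(\mathcal{C})$ if $F_L \in \mathcal{C}$, and $L \in \V(\mathcal{C})$ if
$v_\A \in \mathcal{C}$ for some variable-size algorithm $\A$ for $L$. The subscript
$\mathsf{reg}$ restricts these classes to regular languages.

\section{Logspace sliding-window algorithms} \label{sec:log}

The following notion and the equivalence below are from \cite[Section~5]{GHKLM18}.

\begin{defn}
A DFA $\B = (Q,\Sigma,q_0,\delta,F)$ is \emph{well-behaved} if the following holds for
every state $q$ reachable from $q_0$: whenever $|u| = |v|$ and both $u \cdot q$ and
$v \cdot q$ lie in the SCC of $q$, these two states are both final or both non-final.
\end{defn}

\begin{thm} \label{thm:main}
For a regular language $L \subseteq \Sigma^*$ the following are equivalent:
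\begin{enumerate}[(1)]
	\item $L \in \F(\Oh(\log n))$.
	\item $L \in \V(\Oh(\log n))$.
	\item Some DFA for $L\rev$ is well-behaved.
	\item $L$ is $\leftarrow$-reducible to a regular language of polynomial growth.
	\item $L$ is a Boolean combination of regular left ideals and regular length languages.
\end{enumerate}
\end{thm}

The implication from (2) to (1) is \eqref{eq:FV}. In Section~\ref{sec:upper} we prove
$(3) \Rightarrow (5) \Rightarrow (2) \Rightarrow (4)$. In Section~\ref{sec:lower} we
show that each of (1) and (4) implies (3).

\subsection{Ideals, algorithms and reductions} \label{sec:upper}

We begin with the identity from the introduction, which takes us from (3) to (5).

\begin{lem} \label{lem:identity}
Let $\B = (Q,\Sigma,q_0,\delta,F)$ be a well-behaved DFA for $L\rev$. For $q \in F$ let
$L_q = \{ z \in \Sigma^* : z \cdot q_0 = q \}$, and let $p_q$ be the length of a shortest
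loop at $q$, or $1$ if there is none. Then
\begin{equation} \label{eq:identity}
	L = \bigcup_{q \in F} \big( (\Sigma^{p_q})^* L_q \cap \Suff(L_q) \big).
\end{equation}
Consequently, $L$ is a Boolean combination of regular left ideals and regular length
languages.
\end{lem}

\begin{proof}
The inclusion from left to right holds because $L = \bigcup_{q \in F} L_q$. For the
converse, take a word $x$ in the term for $q$. Then $x = uz$, where $z \in L_q$ and $p_q$
divides $|u|$, and $vx \in L_q$ for some word $v$. If $u$ is empty, then
$x \in L_q \subseteq L$. Otherwise $vu \cdot q = vx \cdot q_0 = q$ shows that $q$ has a
loop and that $u \cdot q$ lies in the SCC of $q$. Repeating a shortest loop gives a word
$c$ with $|c| = |u|$ and $c \cdot q = q \in F$. Since $q = z \cdot q_0$ is reachable and
$\B$ is well-behaved, $u \cdot q = x \cdot q_0$ is final too. Hence $x \in L$, which
proves \eqref{eq:identity}.

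The regular language $\Suff(L_q)$ is closed under taking suffixes, so its complement is
a regular left ideal. Moreover, with $p = p_q$ and the regular length languages
$N_i = \Sigma^i (\Sigma^p)^*$ we have
\[
	(\Sigma^p)^* L_q = \bigcup_{i=0}^{p-1} \big( N_i \cap \Sigma^* (L_q \cap N_i) \big),
\]
because $p$ divides $|u|$ if and only if $|uz| \equiv |z| \pmod p$. Each
$\Sigma^*(L_q \cap N_i)$ is a regular left ideal.
\end{proof}

If $\B$ has $m$ states, then $p_q \le m$, so at most $m(m+1)$ left ideals are used.
Next we go from (5) to (2).

\begin{lem} \label{lem:algorithm}
Every Boolean combination of regular left ideals and length languages belongs to
$\V(\Oh(\log n))$.
\end{lem}

\begin{proof}
Let $w$ denote the current window. The algorithm stores $|w|$, which settles membership
in all length languages. For each left ideal $I$ in the combination, fix a DFA
$(S,\Sigma,s_0,\delta,F)$ for $I$, reading from left to right. For each $s \in S$ the
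algorithm also stores
\[
	d(s) = \min \{ |y| : y \text{ is a suffix of } w \text{ and } \delta(s_0,y) = s \},
\]
where $\min \emptyset = \infty$. Since $I$ is a left ideal, $w$ belongs to $I$ if and only
if some suffix of $w$ does, that is, if and only if $d(s) < \infty$ for some $s \in F$.

We always have $d(s_0) = 0$, and all other values are initially $\infty$. They are updated
as follows.
\begin{itemize}
	\item Suppose that $a \in \Sigma$ arrives. The nonempty suffixes of $wa$ are the
	words $ya$ for suffixes $y$ of $w$. So for $s \neq s_0$ the new value of $d(s)$ is
	$1 + \min \{ d(r) : \delta(r,a) = s \}$.
	\item Suppose that $\pop$ arrives and $w \neq \varepsilon$. The only suffix that is
	lost is $w$ itself. So the values equal to $|w|$ become $\infty$, and the others stay.
\end{itemize}
In total we store a constant number of values from $\{0,\dots,|w|,\infty\}$. In binary
they take $\Oh(\log n)$ bits as long as $|w| \le n$.
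\end{proof}

The step from (2) to (4) records the answers of an algorithm while its window is emptied.

\begin{lem} \label{lem:reduction}
Every $L \in \Vreg(\Oh(\log n))$ is $\leftarrow$-reducible to a regular language of
polynomial growth.
\end{lem}

\begin{proof}
Take a DFA for $L\rev$, and give each transition the output $1$ if it enters a final
state and $0$ otherwise. This defines the $\leftarrow$-transduction
\[
	\tau(a_1 \cdots a_n) = b_1 \cdots b_n,
	\qquad \text{where } b_i = 1 \iff a_i \cdots a_n \in L.
\]
Let $K = \tau(L)$. Keeping only the output labels turns the DFA into a nondeterministic
automaton for $K\rev$, so $K$ is regular. Since $\tau(x)$ determines whether $x \in L$,
we have $L = \tau^{-1}(K)$.

Let $\A$ be a variable-size algorithm for $L$ with $v_\A(n) \in \Oh(\log n)$. For
$x \in \Sigma^n$, the $i$-th bit of $\tau(x)$ is the answer of $\A$ on the stream
$x \pop^{i-1}$. Hence $\tau(x)$ is determined by $n$ and the state that $\A$ reaches on
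$x$. Therefore $K$ has fewer than $2^{v_\A(n)+1}$ words of length $n$, and this bound is
polynomial in $n$.
\end{proof}

\subsection{Lower bounds} \label{sec:lower}

It remains to show that (1) and (4) both fail when (3) does.

\begin{lem} \label{lem:lower}
Suppose that some DFA for $L\rev$ is not well-behaved. Then there are integers
$e,\ell \ge 1$ such that for all $k \ge 1$ and $n = e + k\ell$:
\begin{enumerate}[(a)]
	\item $F_L(n) \ge k$;
	\item every language $K$ to which $L$ is $\leftarrow$-reducible has at least $2^k$
	words of length~$n$.
\end{enumerate}
\end{lem}

\begin{proof}
By assumption, there are a state $q = z \cdot q_0$ and words $u_0,u_1$ of equal length
such that $u_0 \cdot q$ is non-final, $u_1 \cdot q$ is final, and both lie in the SCC of
$q$. In particular, $u_0$ and $u_1$ are nonempty. Choose $v_0,v_1$ with
$v_i u_i \cdot q = q$. Then
\[
	c_0 = (v_0 u_0)^{|v_1 u_1|} \qquad \text{and} \qquad c_1 = (v_1 u_1)^{|v_0 u_0|}
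\]
are loops at $q$ of a common length $\ell$, and $c_i$ ends with $u_i$. For all
$w \in \{c_0,c_1\}^*$ we have $u_i w z \cdot q_0 = u_i \cdot q$, and thus
\begin{equation} \label{eq:bit}
	u_i w z \in L \iff i = 1.
\end{equation}
Put $e = |u_1 z|$. For $\alpha \in \{0,1\}^k$ let
$c_\alpha = c_{\alpha_1} \cdots c_{\alpha_k}$. For $1 \le j \le k$ consider its suffix
\[
	y_{\alpha,j} = u_{\alpha_j} c_{\alpha_{j+1}} \cdots c_{\alpha_k},
\]
whose length $|u_1| + (k-j)\ell$ does not depend on $\alpha$.

For (a), take an algorithm for $L$ and window size $n$. After the stream
$c_\alpha c_0^j z$ the window is $y_{\alpha,j} c_0^j z$. By \eqref{eq:bit}, the algorithm
accepts this stream if and only if $\alpha_j = 1$. Hence the state reached on $c_\alpha$
determines $\alpha$. So there are at least $2^k$ states, which requires $k$ bits.

For (b), let $L = \tau^{-1}(K)$ for a $\leftarrow$-transduction $\tau$. By \eqref{eq:bit},
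the word $\tau(u_1 c_\alpha z)$ of length $n$ belongs to $K$. Its suffix of length
$e + (k-j)\ell$ is $\tau(y_{\alpha,j} z)$, which belongs to $K$ if and only if
$\alpha_j = 1$. Hence the $2^k$ words $\tau(u_1 c_\alpha z)$ are distinct.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Lemma~\ref{lem:lower} also shows that
under the five conditions \emph{every} DFA for $L\rev$ is well-behaved. If the conditions
fail, then $F_L(n) \notin o(n)$, and by \eqref{eq:FV} and monotonicity every variable-size
algorithm for $L$ needs space $\Omega(n)$.

\section{Constant space algorithms} \label{sec:constant}

A language is \emph{suffix testable} if for some $k$ the membership of a word of length
at least $k$ depends only on its last $k$ symbols. Examples are the finite languages and
the languages $\Sigma^* z$. The next theorem combines the characterization from
\cite[Section~6]{GHKLM18} with the gap below $\log n$ from \cite{GHL16}.

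\begin{thm} \label{thm:constant}
Let $L \subseteq \Sigma^*$, and let $\B$ be a DFA for $L\rev$ with $m$ states. The
following are equivalent:
\begin{enumerate}[(1)]
	\item $L \in \F(\Oh(1))$.
	\item $L \in \F(o(\log n))$.
	\item If $|x| = |y|$ and $|z| = m$, then $xz \in L \iff yz \in L$.
	\item $L$ is a Boolean combination of suffix testable languages and regular length
	languages.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2). Suppose that (3) fails, say $xz \in L$ and $yz \notin L$ with
$|x| = |y|$ and $|z| = m$. The run of $\B$ on $z\rev$ repeats a state, so there are
arbitrarily long words $z'$ with $z' \cdot q_0 = z \cdot q_0$. They satisfy $xz' \in L$
and $yz' \notin L$. Fix such a $z'$, let $n = |xz'|$, and let $\A$ be an algorithm for
$L$ and window size $n$ with $N < 2^{F_L(n)+1}$ states. The language
\[
	D = \{ w \in \Sigma^* : \A \text{ accepts } xw \text{ and rejects } yw \}
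\]
contains $z'$ and is recognized by a product automaton with $N^2$ states. It is finite,
because $\last_n(xw) = \last_n(yw)$ as soon as $|w| \ge n$. By the pumping lemma,
$N^2 > |z'| = n - |x|$. Thus $F_L(n) > \frac12 \log(n - |x|) - 1$ for infinitely many
$n$, and (2) fails.

Now assume (3). For each $z \in \Sigma^m$ the set $R_z = \{ x : xz \in L \}$ is a regular
length language, and so is $R_z \Sigma^m$. We obtain (4) from
\[
	L = \{ w \in L : |w| < m \} \cup \bigcup_{z \in \Sigma^m} (R_z \Sigma^m \cap \Sigma^* z).
\]

Finally, (4) yields a $k$ such that membership in $L$ depends only on the length and the
last $k$ symbols of a word. For window size $n$ it suffices to store the last
$\min(k,n)$ symbols of the window, which gives (1).
\end{proof}

We can now read off the space trichotomy of \cite{GHL16}.

\begin{cor}
The following holds:
\begin{enumerate}[(i)]
	\item $\Freg(o(n)) = \Vreg(o(n)) = \Freg(\Oh(\log n)) = \Vreg(\Oh(\log n))$.
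	\item $\Freg(o(\log n)) = \Freg(\Oh(1))$.
	\item Over the alphabet $\Sigma$, we have
	$\Vreg(o(\log n)) = \Vreg(\Oh(1)) = \{\emptyset,\Sigma^*\}$.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{eq:FV}, all four classes in (i) lie between $\Vreg(\Oh(\log n))$ and
$\Freg(o(n))$. These two coincide by Lemma~\ref{lem:lower}(a) and
Theorem~\ref{thm:main}. Point (ii) is part of Theorem~\ref{thm:constant}.

For (iii), one state suffices for $\emptyset$ and for $\Sigma^*$. Let $\A$ be a
variable-size algorithm for any other language $L$. After complementing we may assume that
$\varepsilon \notin L$. Let $y$ be a shortest word in $L$. Then $i$ is the largest $j$ such
that $\A$ accepts $\Box^i y \pop^j$. So the words $\Box^i y$ with $0 \le i \le n - |y|$
lead to distinct states, and $v_\A(n) \in \Omega(\log n)$.
\end{proof}

\end{document}
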